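\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\Dt{\widetilde{\mathbb{D}}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Sc{\mathcal{S}}
\def\res{\mathop{\mathrm{res}}}

\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}
\newtheorem{conjecture}{\hspace*{\parindent}Conjecture}
\newtheorem{open}{\hspace*{\parindent}Open problem}
\newtheorem{thspecial}{\hspace*{\parindent}Theorem}
\renewcommand\thethspecial{\Alph{thspecial}}

\title{Fractional differential equations near singular points:\\
the theorems of Fuchs and Frobenius\\ for arbitrary real orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
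\maketitle

\begin{abstract}
The behavior of a hypergeometric function near its singular points is explained by the theory of Fuchs and Frobenius. Karp and Prilepkina showed that the Fox-Wright function, its counterpart in fractional calculus, behaves in the same way, although no ordinary differential equation is available for it. We construct the general theory behind this fact, for linear fractional differential equations with holomorphic coefficients and arbitrary real orders. Solutions continue analytically along every path avoiding the base point and the zeros of the leading coefficient. At a zero of order $k$, their singularities on all sheets are described by $k$ functions, which are Laplace transforms of solutions of an ordinary differential equation of order $k$. We prove a necessary and sufficient condition for power growth, which extends the criterion of Fuchs. When it holds, we give convergent expansions with recursively computed coefficients; their terms need a correction, since the plain Frobenius series can diverge. When it fails, we find the exact order of growth and the exact rates in every direction. As a special case we obtain the singular expansion of the Fox-Wright function for all positive scaling factors.
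\end{abstract}

\section{Introduction and preliminaries}

Throughout, $(a)_n$ is the rising factorial, $\D_a$ is the disk $|x|<a$, and $\Dt_a$ is the part $0<|x|<a$ of the Riemann surface of the logarithm. A factor $e^{i\theta}$ means rotation on that surface. The letter $C$ stands for various positive constants. The Fox-Wright function is the sum of the series
\begin{equation}\label{eq:FW}
{}_p\Psi_q(z)=\sum_{n=0}^{\infty}\frac{\prod_{j=1}^{p}\Gamma(A_jn+a_j)}{\prod_{j=1}^{q}\Gamma(B_jn+b_j)}\frac{z^n}{n!},\qquad A_j,B_j>0.
\end{equation}
When $\sum A_j=\sum B_j+1$, its radius of convergence $\rho$ is finite and positive, and Braaksma \cite{Braaksma} continued it to $\C\setminus[\rho,\infty)$. Karp and Prilepkina \cite{KP} proved that near $z=1$
\begin{equation}\label{eq:KP}
{}_p\Psi_q(\rho z)=(1-z)^{\mu}R(z)+W(z),\qquad \mu=\sum b_j-\sum a_j+\frac{p-q-1}{2},
\end{equation}
with holomorphic $R$ and $W$, and with a logarithm if $\mu\in\Z$. They assumed $A_j,B_j>1/6$ and $\Re a_j>0$. They also computed the jump across the cut.

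For a hypergeometric function the form of \eqref{eq:KP} is predicted by its differential equation. The coefficients of a linear ordinary equation show where its solutions can be singular, whether they grow like a power (Fuchs), and how to expand them (Frobenius), see \cite{Ince}. Our purpose is to obtain the same information for the equations of fractional calculus. We consider
\begin{equation}\label{eq:main}
\sum_{j=0}^{m}p_j(z)D^{\alpha_j}y(z)=f(z),\qquad \alpha_0>\alpha_1>\dots>\alpha_m\ge0,\quad m\ge1.
\end{equation}
Here $D^{\alpha}=(d/dz)^nI^{n-\alpha}$, $n=\lfloor\alpha\rfloor+1$, is the Riemann-Liouville derivative, and
$$
I^{\delta}u(z)=\frac{1}{\Gamma(\delta)}\int_0^z(z-t)^{\delta-1}u(t)dt .
$$
The orders are arbitrary real numbers. The coefficients are holomorphic and not identically zero in a convex domain $\Omega\ni0$, for example in $\C$. The function $f$ is analytic on an interval $(0,\varepsilon)$ and continues along every path in $\Omega\setminus\{0\}$.

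As usual \cite[Chapter~3]{KST}, a solution is a function on some interval $(0,\varepsilon)$ which satisfies \eqref{eq:main} and is the sum of $I^{\alpha_0}u$, with $u$ continuous and integrable, and of a finite combination of powers $z^{\lambda}$, $\lambda>-1$. Thus
\begin{equation}\label{eq:volterra}
p_0u+\sum_{j=1}^{m}p_jI^{\alpha_0-\alpha_j}u=g,\qquad y-I^{\alpha_0}u=h,
\end{equation}
where $g$ and $h$ are functions of the same kind as $f$. Equations with Caputo derivatives are included, because the two derivatives differ by powers of $z$, which can be absorbed into $f$.

The analytic theory of fractional equations with variable coefficients was begun by Kilbas, Rivero, Rodr\'{\i}guez-Germ\'a and Trujillo \cite{KRRT}, see also \cite[Section~7.5]{KST}. Kochubei \cite{Kochubei} developed a Frobenius method for equations with a single order, and studied one model of an irregular singularity. L\"att, Pedas and Vainikko \cite{LPV} constructed smooth solutions of singular equations. Fantini and Fenyes \cite{FF} treated regular singular Volterra equations in the complex domain. In all these works the singular point is the base point of the integrals. Growth at infinity was estimated in \cite{Kochubei} and recently by Chyzhykov \cite{Chyzhykov}. The singularity in \eqref{eq:KP} is of another kind: it lies at a finite distance from the base point, and the equation there involves the whole past of the solution. If the orders differ by integers, \eqref{eq:main} is an ordinary equation for $D^{\alpha_m}y$. For arbitrary orders we know of no general theorem on such singular points.

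Let $\zeta\ne0$ be a zero of $p_0$, and write
\begin{equation}\label{eq:kappa}
p_j(\zeta-x)=q_jx^{k_j}+\cdots\quad(q_j\ne0),\qquad k=k_0,\qquad
\kappa=\max_{1\le j\le m}\frac{k-k_j}{\alpha_0-\alpha_j}-1 .
\end{equation}
Our main result, Theorem~\ref{th:main}, continues every solution to all sheets and expresses its singularities over $\zeta$ through $k$ fixed functions. It contains the following form of the criterion of Fuchs. \emph{If $\kappa\le0$, that is, if}
\begin{equation}\label{eq:fuchs}
k_j-\alpha_j\ge k_0-\alpha_0\qquad(j=1,\dots,m),
\end{equation}
\emph{then every branch of every solution has at most power growth at $\zeta$ and a convergent expansion of Frobenius type. If $\kappa>0$ and $p_0(0)\ne0$, then some branch of a solution with polynomial $f$ has exponential growth of exact order $\kappa$ at $\zeta$.} Two features have no classical analogue. The Frobenius series contains small divisors, and it can diverge unless its terms are corrected. Also, the exponential growth can be absent from any prescribed number of sheets.

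Several ideas used below come from elsewhere. Counting singular solutions by an index goes back, for ordinary equations, to Perron and Malgrange \cite{Malgrange}. Working modulo holomorphic germs, and the division in the proof of Theorem~\ref{th:laplace}, are borrowed from the theory of microdifferential operators \cite{SKK}. The corrected powers in Theorem~\ref{th:frobenius} are compensators in the sense of \'Ecalle and Roussarie \cite{Roussarie}. Similar small divisors occur in Kochubei's model equation and in \cite{HK}. The treatment of jumps in Section~\ref{sec:global} imitates the monodromy computation for the Euler transform \cite{DR}. We also need the following case of Krein's theorem on Wiener-Hopf operators \cite{Krein}.

\begin{thspecial}\label{th:krein}
Suppose $v\in L^1(0,\infty)$, and $\Delta(s)=1-\int_0^\infty e^{-sX}v(X)dX$ has no zeros on the imaginary axis. Then $U\mapsto U(X)-\int_0^Xv(X-T)U(T)dT$ is a Fredholm operator on the space of continuous functions on $[0,\infty)$ vanishing at infinity. Its index is minus the number of zeros of $\Delta$ in $\Re s>0$, counted with multiplicity.
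\end{thspecial}

Section~\ref{sec:local} introduces the local equation and finds all its singular solutions. Sections~\ref{sec:regular} and~\ref{sec:irregular} deal with the regular and the irregular case. In Section~\ref{sec:global} we return to \eqref{eq:main}, cross the branch cuts and prove the main theorem. Section~\ref{sec:examples} treats a model equation and the Fox-Wright function, and Section~\ref{sec:open} lists what remains open.

\section{Solutions near a singular point}\label{sec:local}

We place the singular point at $x=0$ and approach it from a point $a>0$. Put
$$
J^{\delta}u(x)=\frac{1}{\Gamma(\delta)}\int_x^a(t-x)^{\delta-1}u(t)dt,\qquad J^0=1,\qquad J=J^1.
$$
Writing $x$ also for the operator of multiplication by $x$, we have
\begin{equation}\label{eq:commute}
J^{\delta}J^{\delta'}=J^{\delta+\delta'},\qquad J^{\delta}x=xJ^{\delta}+\delta J^{\delta+1}.
\end{equation}
In this and the next two sections we study the operator
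\begin{equation}\label{eq:P}
P=x^k-K,\qquad K=\sum_{l,\delta}c_{l,\delta}J^{\delta}x^l,\qquad
\sum_{l,\delta}\frac{|c_{l,\delta}|r^{l+\delta}}{\Gamma(\delta)}<\infty .
\end{equation}
Here $k\in\Z_{\ge1}$, $l\in\Z_{\ge0}$, $r>0$, and $\delta$ runs over finitely many progressions $\delta_j+\Z_{\ge0}$ with $\delta_j>0$. In other words,
$$
Ku(x)=\int_x^aK(t,t-x)u(t)dt,\qquad K(t,s)=\sum_{l,\delta}c_{l,\delta}t^l\frac{s^{\delta-1}}{\Gamma(\delta)},
$$
and $K(t,s)$ is any finite sum of terms $s^{\delta_j-1}K_j(t,s)$ with $K_j$ holomorphic at the origin. With $\eta=\min(1,\min_j\delta_j)$ we have $|K(t,s)|\le C|s|^{\eta-1}$ for $|t|,|s|\le r$. We always take $a<r/4$.

For continuous functions on $(0,a]$ we write $u\equiv v$ if $u-v$ agrees near $0$ with a function holomorphic at $0$. Let $\Ac_a$ be the Banach space of functions holomorphic in $\D_a$ and continuous on its closure. If $a'<a$, then $\int_{a'}^aK(t,t-x)u(t)dt$ belongs to $\Ac_{a'}$. Further, $K$ maps $\Ac_a$ into itself, as
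\begin{equation}\label{eq:segment}
Ku(x)=(a-x)\int_0^1K\bigl(t_\tau,\tau(a-x)\bigr)u(t_\tau)d\tau,\qquad t_\tau=x+\tau(a-x).
\end{equation}
Hence $K$ acts on classes modulo $\equiv$, and this action does not depend on $a$. The space of \emph{singular solutions} $\Sc(P)$ consists of the classes of those $u$ for which $Pu\equiv0$.

For $g\in\Ac_a$ the equation $Pu=g$ is a weakly singular Volterra equation of the second kind on $(0,a]$. It has a unique continuous solution, which we denote by $u_g$. By the preceding remarks, each class in $\Sc(P)$ contains some $u_g$ once $a$ is small enough.

\begin{lemma}\label{lm:local}
\emph{(1)} The function $u_g$ continues analytically to $\Dt_a$. For real $\theta$, the map $u(x)\mapsto u(e^{i\theta}x)$ is an isomorphism of $\Sc(P)$ onto $\Sc(P_\theta)$, where $P_\theta$ has the coefficients $e^{i\theta(l+\delta-k)}c_{l,\delta}$.

\emph{(2)} Suppose $\alpha>0$. Let $P^{[\alpha]}$ be obtained from $P$ by replacing each $J^\delta x^l$, including $x^k$, with
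$$
\sum_{n=0}^{l}\binom{l}{n}\alpha(\alpha-1)\cdots(\alpha-n+1)J^{\delta+n}x^{l-n}.
$$
Then $P^{[\alpha]}$ has the form \eqref{eq:P}, $P^{[\alpha]}J^\alpha=J^\alpha P$, and $J^\alpha$ maps $\Sc(P)$ injectively into $\Sc(P^{[\alpha]})$.
\end{lemma}
\textbf{Proof.} (1) For $x\in\Dt_a$ put $L=\log(a/x)$, so that $\Re L>0$, and integrate along the spiral $t=xe^{\tau L}$, $0\le\tau\le1$. If $L$ is bounded and $|\arg L|\le\pi/2-\varepsilon$, then $|t-x|\ge\tau|L|/C$. Successive approximations therefore converge uniformly on such sets, and they continue $u_g$ together with its equation. Now let $\arg x=\theta$ and $|x|<a'<a$. By Cauchy's theorem we may replace the spiral by the segment $[x,e^{i\theta}a']$ followed by the spiral from $e^{i\theta}a'$ to $a$. The second piece contributes a function holomorphic in $\D_{a'}$, and the first piece produces $P_\theta$. Rotation by $-\theta$ is the inverse map.

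(2) The identity $P^{[\alpha]}J^\alpha=J^\alpha P$ follows term by term from \eqref{eq:commute}, by induction on $l$. The convergence condition in \eqref{eq:P} holds with a smaller $r$, since $(\alpha)_n/\Gamma(\delta+n)\le C^n/\Gamma(\delta)$ for $\delta\ge\eta$. If $J^\alpha u\equiv0$, then $J^nu\equiv0$ for an integer $n>\alpha$, and differentiation gives $u\equiv0$.$\hfill\square$

\medskip

The first theorem reduces the local problem to an ordinary differential equation. Its order is the multiplicity $k$, whatever the fractional orders are.

\begin{theorem}\label{th:laplace}
The space $\Sc(P)$ has dimension $k$. More precisely, there are entire functions $\hat w_0,\dots,\hat w_{k-1}$, with asymptotic expansions in negative real powers of $\xi$ as $\xi\to+\infty$, such that the Laplace transform $\Lc\varphi(x)=\int_0^\infty e^{-x\xi}\varphi(\xi)d\xi$ maps the solutions of
\begin{equation}\label{eq:ode}
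\varphi^{(k)}(\xi)=\sum_{l=0}^{k-1}\hat w_l(\xi)\varphi^{(l)}(\xi)
\end{equation}
isomorphically onto $\Sc(P)$. For all small $a$, the map $g\mapsto u_g$ induces a continuous surjection $\Ac_a\to\Sc(P)$.
\end{theorem}
\textbf{Proof.} \emph{Upper bound.} The operator $K$ is compact on $\Ac_a$. Indeed, if $|x-a|\ge\varepsilon$ and $\varepsilon\le\tau\le1-\varepsilon$, then the point $t_\tau$ in \eqref{eq:segment} stays in a compact subset of $\D_a$, where Montel's theorem applies. The remaining $x$ and $\tau$ contribute at most $C\varepsilon^\eta\|u\|$. Multiplication by $x^k$ has index $-k$, hence so does $P$. By uniqueness for the Volterra equation, $P$ is injective. Thus $P\Ac_a$ is closed and has codimension $k$. Since $u_g\equiv0$ for $g\in P\Ac_a$, we get $\dim\Sc(P)\le k$, and also the last claim of the theorem.

\emph{Division.} Consider series $Q=\sum q_{l,\delta}J^\delta x^l$ with $\delta$ in the additive semigroup generated by $1$ and the $\delta_j$. Put
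$$
N_Q(s)=\sum|q_{l,\delta}|(r-s)^l\frac{s^{\delta-1}}{\Gamma(\delta)},\qquad 0<s\le r/2 .
$$
The product $Q\widetilde Q$ has the kernel $\int_0^sQ(t-\tau,s-\tau)\widetilde Q(t,\tau)d\tau$. We majorize its coefficients by passing to absolute values and replacing $t-\tau$ with $t+\tau$. Setting $t=r-s$ then gives
\begin{equation}\label{eq:norm}
N_{Q\widetilde Q}(s)\le\int_0^sN_Q(s-\tau)N_{\widetilde Q}(\tau)d\tau .
\end{equation}
Write $Q=Q'x^k+Q''$, where $Q''$ collects the terms with $l<k$. Clearly $N_{Q'}\le(2/r)^kN_Q$ and $N_{Q''}\le N_Q$. Define $Q_1=K$ and $Q_{n+1}=Q_n'K$. By \eqref{eq:norm}, $N_{Q_n}(s)\le C^ns^{n\eta-1}/\Gamma(n\eta)$. Hence $Q=\sum Q_n$ converges and satisfies $Q=K+Q'K$, that is,
$$
(1+Q')P=x^k-Q''.
$$
By \eqref{eq:norm} again, $1+Q'$ has the inverse $\sum(-Q')^n$. All these series satisfy the convergence condition in \eqref{eq:P} with $r/2$ in place of $r$, so they act on classes just as $K$ does. The kernel of $Q''$ has the form $\sum_{l<k}t^lw_l(s)$. Therefore $Pu\equiv0$ is equivalent to
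\begin{equation}\label{eq:prepared}
x^ku(x)\equiv\sum_{l=0}^{k-1}\int_x^aw_l(t-x)t^lu(t)dt .
\end{equation}

\emph{Laplace transform.} Put $\hat w_l(\xi)=\int_0^ae^{-s\xi}w_l(s)ds$. These functions are entire, they have the stated expansions by Watson's lemma, and they tend to zero in the sector $|\arg\xi|\le\pi/4$. So the companion matrix of \eqref{eq:ode} tends to a nilpotent matrix, whose norm is arbitrarily small in a suitable basis. By Gronwall's inequality, for each solution $\varphi\ne0$ and each $\varepsilon>0$ we have in this sector
\begin{equation}\label{eq:subexp}
C^{-1}e^{-\varepsilon|\xi|}\le\sum_{l<k}|\varphi^{(l)}(\xi)|\le Ce^{\varepsilon|\xi|}.
\end{equation}
Thus $u=\Lc\varphi$ exists for $x>0$, and $x^lu\equiv\Lc\varphi^{(l)}$ for $l\le k$. Moreover,
$$
\int_x^aw_l(t-x)\Lc\varphi^{(l)}(t)dt\equiv\int_x^{x+a}w_l(t-x)\Lc\varphi^{(l)}(t)dt=\Lc\bigl(\hat w_l\varphi^{(l)}\bigr)(x),
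$$
so \eqref{eq:ode} implies \eqref{eq:prepared}.

By \eqref{eq:subexp}, each $\Lc\varphi^{(l)}$ continues to $|\arg x|<3\pi/4$. The inversion integral for $\varphi^{(l)}$ can then be taken along the rays $\arg x=\pm2\pi/3$, joined to the right of $0$. If $u\equiv0$, this contour can be moved into a half-plane $\Re x\le-\varepsilon'<0$. All $\varphi^{(l)}$ with $l<k$ then decay exponentially as $\xi\to+\infty$, which contradicts \eqref{eq:subexp}. So $\Lc$ embeds a space of dimension $k$ into $\Sc(P)$.$\hfill\square$

\section{The regular and logarithmic cases}\label{sec:regular}

In this section we assume that $l+\delta\ge k$ whenever $c_{l,\delta}\ne0$. Let $M\subset[0,\infty)$ be a finitely generated additive monoid containing all these numbers $l+\delta-k$. The number of its elements in $[0,T]$ grows at most polynomially in $T$.

Put $e_\nu(x)=\Gamma(-\nu)x^\nu$. For $\Re(\nu+\delta)<0$, writing $\int_x^a=\int_x^\infty-\int_a^\infty$ gives
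$$
J^\delta x^\nu=\frac{\Gamma(-\nu-\delta)}{\Gamma(-\nu)}x^{\nu+\delta}+\frac{1}{\Gamma(\delta)}\sum_{n=0}^\infty\frac{(1-\delta)_na^{\nu+\delta-n}}{n!(\nu+\delta-n)}x^n .
$$
By analytic continuation in $\nu$, for all non-real $\nu$ the function
\begin{equation}\label{eq:monomial}
J^\delta x^le_\nu-(-1)^l(\nu+1)_le_{\nu+l+\delta}
\end{equation}
is holomorphic in $\D_a$. This suggests the polynomials
$$
\chi_0(\mu)=(-1)^k(\mu+1)_k-\!\!\sum_{l+\delta=k}\!(-1)^lc_{l,\delta}(\mu+1)_l,\qquad
\chi_\gamma(\mu)=-\!\!\sum_{l+\delta=k+\gamma}\!\!(-1)^lc_{l,\delta}(\mu+1)_l,
$$
where $\gamma>0$. We call $\chi_0$, which has degree $k$, the \emph{indicial polynomial}. Define rational functions $R_\gamma$, $\gamma\in M$, by $R_0=1$ and
\begin{equation}\label{eq:recurrence}
\chi_0(\mu+\gamma)R_\gamma(\mu)=-\sum_{\gamma'\in M,\ \gamma'<\gamma}\chi_{\gamma-\gamma'}(\mu+\gamma')R_{\gamma'}(\mu),\qquad\gamma>0.
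\end{equation}
The exponents $\mu+\gamma$ may come arbitrarily close to the poles of $\Gamma(-\nu)$. We therefore replace $e_\nu$ by
$$
E_n(\nu;x)=\Gamma(-\nu)(x^\nu-x^n)\quad(n\in\Z_{\ge0}),\qquad E_n(\nu;x)=\Gamma(-\nu)x^\nu\quad(n\in\Z_{<0}).
$$
This function is holomorphic in $\nu$ for $|\Re\nu-n|<1$. In particular, $E_n(n;x)=(-1)^{n+1}x^n\log x/n!$ for $n\ge0$, so the logarithmic cases need no separate treatment.

\begin{theorem}\label{th:frobenius}
Let $\lambda$ run over the distinct roots of $\chi_0$, and let $d$ run from $1$ to the multiplicity of $\lambda$. Put $n(\gamma)=\lfloor\Re\lambda+\gamma+1/2\rfloor$. For small $a$, the series
\begin{equation}\label{eq:frobenius}
Y_{\lambda,d}(x)=\sum_{\gamma\in M}\res_{\mu=\lambda}\frac{R_\gamma(\mu)}{(\mu-\lambda)^d}E_{n(\gamma)}(\mu+\gamma;x)
\end{equation}
converge absolutely and locally uniformly in $\Dt_a$, and their sums form a basis of $\Sc(P)$. They have at most power growth as $x\to0$ in every sector of finite opening.
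\end{theorem}
\textbf{Proof.} \emph{Convergence.} Fix $\lambda$ and $N\ge|\lambda|+2$. Choose $\varepsilon\le1/4$ so that no $\chi_0(\mu+\gamma)$, $\gamma\in M$, vanishes for $0<|\mu-\lambda|\le\varepsilon$. We write the residues as integrals over the circle $|\mu-\lambda|=\varepsilon$. On this circle
$$
|\chi_0(\mu+\gamma)|\ge(\gamma+N)_k/C,\qquad|(\mu+\gamma+1)_l|\le(\gamma+N)_l .
$$
Let $\varrho_\gamma$ be the maximum of $|R_\gamma|/\Gamma(\gamma+N)$ on the circle. The beta integral shows that
\begin{equation}\label{eq:beta}
\Gamma(v)/\Gamma(v+\delta)\le1/\Gamma(\delta+1)\qquad(v\ge1).
\end{equation}
We use this in \eqref{eq:recurrence} with $v=\gamma'+N+l$, where $\gamma'+l+\delta=\gamma+k$. The result is
$$
\varrho_\gamma\le C\sum_{l+\delta>k}\frac{|c_{l,\delta}|}{\Gamma(\delta+1)}\varrho_{\gamma+k-l-\delta}\qquad(\gamma>0),
$$
where $\varrho$ is zero outside $M$. Choose $A$ so large that $C\sum_{l+\delta>k}|c_{l,\delta}|A^{k-l-\delta}/\Gamma(\delta+1)\le1$. Induction over $M$ gives $\varrho_\gamma\le\varrho_0A^\gamma$.

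Next, let $\nu=\mu+\gamma$ with any real $\gamma\ge0$, and $n=n(\gamma)$. Then $|\Re\nu-n|\le3/4$ and $\Im\nu$ is bounded. For $|x|\le1$ and bounded $\arg x$ we have $|x^\nu-x^n|\le C|\nu-n||x|^{n-1}$. The reflection formula $\Gamma(-\nu)=-\pi/(\Gamma(\nu+1)\sin\pi\nu)$ and Stirling's formula now give
\begin{equation}\label{eq:Ebound}
|E_{n(\gamma)}(\mu+\gamma;x)|\le C(1+\gamma)^C|x|^{\Re\lambda+\gamma-2}/\Gamma(\gamma+N).
\end{equation}
This also holds in the bounded range of $\gamma$ where $n<0$. The general term of \eqref{eq:frobenius} is thus at most $C(1+\gamma)^C(A|x|)^\gamma|x|^{\Re\lambda-2}$. This proves convergence and power growth for $a<\min(1,1/A)$.

\emph{The equation.} By the maximum principle, the functions holomorphic in $\D_a$ form a closed subspace of the functions holomorphic in $\Dt_a$, for locally uniform convergence. We compute modulo this subspace. Apply $P$ to \eqref{eq:frobenius} term by term, integrating along spirals as in Lemma~\ref{lm:local}. By \eqref{eq:monomial} and continuity in $\mu$, each $J^\delta x^lE_{n(\gamma)}(\mu+\gamma;x)$ may be replaced by
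$$
(-1)^l(\mu+\gamma+1)_lE_{n(\gamma+l+\delta)}(\mu+\gamma+l+\delta;x).
$$
By \eqref{eq:beta} and \eqref{eq:Ebound}, the terms of the new series that come from $K$ are at most
$$
C(1+\gamma+l+\delta)^C(A|x|)^\gamma\frac{|c_{l,\delta}||x|^{l+\delta}}{\Gamma(\delta+1)}|x|^{\Re\lambda-2},
$$
and those that come from $x^k$ obey the same bound with $l=k$, $\delta=0$ and coefficient $1$. So the new series also converges absolutely and locally uniformly, and we may collect terms with equal exponents. By \eqref{eq:recurrence}, all that remains is the residue of $(\mu-\lambda)^{-d}\chi_0(\mu)E_{n(k)}(\mu+k;x)$, which is zero. Hence $PY_{\lambda,d}\equiv0$.

\emph{Independence.} Take a nontrivial linear combination, and let $\lambda_*$ be the least real part of the roots occurring in it. Apply $(-d/dx)^n$ with $n>\lambda_*+1$. We use $-e_\nu'=e_{\nu-1}$ for the finitely many terms with $\gamma<3$, and Cauchy's estimate for the rest. As $x\to0+$ we obtain
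$$
\sum_{\Re\lambda=\lambda_*}x^{\lambda-n}Q_\lambda(\log x)+O(x^{\lambda_*-n+\varepsilon'})
$$
with some $\varepsilon'>0$. The polynomials $Q_\lambda$ are not all zero, since $Y_{\lambda,d}$ contributes one of exact degree $d-1$. This expression is unbounded, so the combination is not holomorphic at $0$. By Theorem~\ref{th:laplace} the $k$ functions form a basis.$\hfill\square$

\begin{corollary}\label{cr:plain}
\emph{(1)} For small $s>0$, the jump of $Y_{\lambda,d}$ is given by the convergent series
$$
Y_{\lambda,d}(e^{-i\pi}s)-Y_{\lambda,d}(e^{i\pi}s)=2\pi i\sum_{\gamma\in M}\res_{\mu=\lambda}\frac{R_\gamma(\mu)\,s^{\mu+\gamma}}{(\mu-\lambda)^d\,\Gamma(\mu+\gamma+1)} .
$$
\emph{(2)} Suppose $\mathrm{dist}(\lambda+\gamma,\Z)\ge e^{-C(1+\gamma)}$ for all $\gamma\in M$ with $\lambda+\gamma\notin\Z$. Then
\begin{equation}\label{eq:plain}
Y_{\lambda,d}(x)\equiv\sum_{\gamma\in M}x^{\lambda+\gamma}Q_\gamma(\log x),
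\end{equation}
where the $Q_\gamma$ are polynomials of degree at most $k$, and the series converges absolutely for small $|x|$. The hypothesis holds if $M\subset\mathbb{Q}$, if $\lambda$ is not real, and, for each fixed $M$, for almost all real $\lambda$.
\end{corollary}
\textbf{Proof.} The first claim follows from \eqref{eq:frobenius} and the reflection formula. For the second, note that $(\mu-\lambda)^{-d}R_\gamma(\mu)$ has a pole of order at most $k$ at $\lambda$, because each factor $\chi_0(\mu+\gamma')$, $0<\gamma'\le\gamma$, occurs at most once in the denominator of $R_\gamma$. If $\lambda+\gamma\notin\Z$, shrink the circle to the radius $\min(\varepsilon,\mathrm{dist}(\lambda+\gamma,\Z)/2)$. The two parts of $E_{n(\gamma)}$ can then be estimated separately, at the cost of a factor $e^{C(1+\gamma)}$. The powers $x^{n(\gamma)}$ sum to a holomorphic function, and the other parts give \eqref{eq:plain}. The statement about almost all $\lambda$ follows from the Borel-Cantelli lemma.$\hfill\square$

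\section{The irregular case}\label{sec:irregular}

Suppose now that $c_{l,\delta}\ne0$ for some pair with $l+\delta<k$. Put
$$
\kappa=\max_{c_{l,\delta}\ne0}\frac{k-l}{\delta}-1>0,\qquad
\Theta(w)=w^k-\sum_{l+(1+\kappa)\delta=k}c_{l,\delta}w^l .
$$
The polynomial $\Theta$ has at least two terms, so it has a nonzero root. We measure growth along the ray $\arg x=\theta$ by
$$
\beta_\theta(u)=\limsup_{x\to0+}\kappa x^\kappa\log^+|u(e^{i\theta}x)| .
$$
This number depends only on the class of $u$.

\begin{theorem}\label{th:irregular}
For every real $\theta$ and every $b\ge0$, the codimension of $\{u:\beta_\theta(u)\le b\}$ in $\Sc(P)$ equals the number of zeros, counted with multiplicity, of
\begin{equation}\label{eq:char}
s\mapsto\Theta\bigl(e^{i\theta\kappa/(1+\kappa)}s^{1/(1+\kappa)}\bigr)
\end{equation}
in the half-plane $\Re s>b$, where the power has its principal value. In particular,
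\begin{equation}\label{eq:type}
\max_{\theta}\max_{u\in\Sc(P)}\beta_\theta(u)=\max_{\Theta(w)=0}|w|^{1+\kappa}>0 .
\end{equation}
\end{theorem}
\textbf{Proof.} Passing from $P$ to $P_\theta$ multiplies the roots of $\Theta$ by $e^{-i\theta\kappa/(1+\kappa)}$. By Lemma~\ref{lm:local} we may therefore take $\theta=0$. Let $n(b)$ be the number of zeros in question. Substitute
$$
X=x^{-\kappa}/\kappa,\qquad T=t^{-\kappa}/\kappa,\qquad X_0=a^{-\kappa}/\kappa\ge1,\qquad U(X)=u(x).
$$
The equation $Pu=g$ becomes
\begin{equation}\label{eq:stretched}
U(X)-\int_{X_0}^X\Kc(X,T)U(T)dT=x^{-k}g(x),\qquad\Kc(X,T)=x^{-k}t^{1+\kappa}K(t,t-x).
\end{equation}
Put $S=X-T$. By the mean value theorem $t-x=\vartheta t^{1+\kappa}S$, where $(x/t)^{1+\kappa}\le\vartheta\le1$. Also $1\le t/x\le(1+S/X_0)^{1/\kappa}$. For a single term of the kernel we have
\begin{equation}\label{eq:term}
x^{-k}t^{1+\kappa}\,t^l(t-x)^{\delta-1}=t^{\,l+(1+\kappa)\delta-k}(t/x)^k\vartheta^{\delta-1}S^{\delta-1}.
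\end{equation}
The exponent $l+(1+\kappa)\delta-k$ is zero for the terms of $\Theta$ and positive for the other terms of $K$. The terms of $K(t,t-x)$ with $l+\delta>k+1$ add up to $O(t^{k+1-\eta}(t-x)^{\eta-1})$, and \eqref{eq:term} applies to this majorant too, again with a positive exponent. Only finitely many other terms remain. Put
$$
v(S)=\sum_{l+(1+\kappa)\delta=k}c_{l,\delta}\frac{S^{\delta-1}}{\Gamma(\delta)},\qquad
\omega_a(S)=\sup_{T\ge X_0}|\Kc(T+S,T)-v(S)| .
$$
We have shown that $\omega_a(S)\le CS^{\eta-1}(1+S)^C$ uniformly in $a$, and that $\omega_a(S)\to0$ as $a\to0$ for each $S>0$.

Take $b>0$ such that \eqref{eq:char} has no zero on $\Re s=b$. Let $\Ec$ be the space of continuous functions on $[X_0,\infty)$ with $e^{-bX}U(X)\to0$, normed by $\sup e^{-bX}|U(X)|$. We have
$$
1-\int_0^\infty e^{-sS}v(S)dS=s^{-k/(1+\kappa)}\Theta\bigl(s^{1/(1+\kappa)}\bigr).
$$
By Theorem~\ref{th:krein}, applied to $e^{-bS}v(S)$, the operator $U\mapsto U-\int_{X_0}^Xv(X-T)U(T)dT$ is Fredholm on $\Ec$ with index $-n(b)$. Up to an isometry it does not depend on $X_0$. It differs in norm from the operator in \eqref{eq:stretched} by at most $\int_0^\infty e^{-bS}\omega_a(S)dS$, which tends to zero with $a$. So for small $a$ the operator in \eqref{eq:stretched} is also Fredholm with index $-n(b)$. It is injective, being of Volterra type. Its range $\Ec_0$ is therefore closed and has codimension $n(b)$.

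The weight $e^{-bX}x^{-k}$ tends to zero with $x$, and compactly supported functions are dense in $\Ec$. By the Weierstrass approximation theorem, the functions $x^{-k}g(x)$ with polynomial $g$ are dense in $\Ec$. Hence $g\mapsto x^{-k}g$ maps $\Ac_a$ onto $\Ec/\Ec_0$. Its kernel consists of those $g$ for which $u_g=o(e^{bX})$. This condition depends only on the class of $u_g$, and $\Ac_a\to\Sc(P)$ is onto. We conclude that the classes with $u=o(e^{bX})$ form a subspace $\Sc_b$ of codimension $n(b)$.

For any $b\ge0$, the set $\{\beta_0\le b\}$ is the intersection of the nested spaces $\Sc_{b'}$, $b'>b$. Since \eqref{eq:char} has at most $k$ zeros, $n(b')=n(b)$ for $b'$ slightly greater than $b$. This proves the first claim. Each zero of \eqref{eq:char} has modulus $|w|^{1+\kappa}$ for a root $w$ of $\Theta$. For $w\ne0$ and $\theta=(1+\kappa)\arg w/\kappa$, the number $|w|^{1+\kappa}$ is itself a zero. This gives \eqref{eq:type}.$\hfill\square$

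\section{The behavior on the branch cuts and beyond}\label{sec:global}

We return to \eqref{eq:main}. Let $\Sigma$ consist of $0$ and the zeros of $p_0$ in $\Omega$. To a zero $\zeta\ne0$ we attach
\begin{equation}\label{eq:Pzeta}
P=\frac{x^k}{p_0(\zeta-x)}\sum_{j=0}^mp_j(\zeta-x)J^{\alpha_0-\alpha_j},\qquad\Sc_\zeta=\Sc(P^{[\alpha_0]}).
\end{equation}
The operator $P$ has the form \eqref{eq:P}. By Lemma~\ref{lm:local} and Theorem~\ref{th:laplace}, $J^{\alpha_0}$ is an isomorphism of $\Sc(P)$ onto $\Sc_\zeta$.

The local data of $P^{[\alpha_0]}$ can be read from \eqref{eq:kappa}. Reordering by \eqref{eq:commute} and passing to $P^{[\alpha_0]}$ turn $x^lJ^\delta$ into $J^\delta x^l$ plus multiples of $J^{\delta+n}x^{l-n}$, $n\ge1$. The added terms have the same $l+\delta$ and, if $\kappa>0$, a larger $l+(1+\kappa)\delta$. So under condition \eqref{eq:fuchs} Section~\ref{sec:regular} applies, with $M$ generated by $1$ and the numbers $(k_j-\alpha_j)-(k-\alpha_0)$. By \eqref{eq:monomial} and $P^{[\alpha_0]}e_\mu\equiv J^{\alpha_0}Pe_{\mu-\alpha_0}$, the indicial polynomial is
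\begin{equation}\label{eq:indicial}
\chi_0(\mu)=\frac1{q_0}\sum_{j:\ k_j-\alpha_j=k-\alpha_0}(-1)^{k_j}q_j(\mu-\alpha_j+1)_{k_j}.
\end{equation}
If \eqref{eq:fuchs} fails, Section~\ref{sec:irregular} applies, with $\kappa$ from \eqref{eq:kappa} and
\begin{equation}\label{eq:edge}
\Theta(w)=\frac1{q_0}\sum_{j:\ k-k_j=(1+\kappa)(\alpha_0-\alpha_j)}q_jw^{k_j}.
\end{equation}

The jump of a solution across a cut will turn out to solve the same equation with a new base point. We therefore allow any point of $\Sigma$ to play this role. Put $H(z,t)=\sum_{j\ge1}p_j(z)(z-t)^{\alpha_0-\alpha_j-1}/\Gamma(\alpha_0-\alpha_j)$ and consider the relations
\begin{equation}\label{eq:system}
p_0(z)u(z)+\int_{z_0}^zH(z,t)u(t)dt=g(z),\qquad
y(z)-\int_{z_0}^z\frac{(z-t)^{\alpha_0-1}}{\Gamma(\alpha_0)}u(t)dt=h(z).
\end{equation}
An \emph{arc} will always be simple and of class $C^1$, with nonzero tangent. Once the argument of its initial tangent is fixed, $\arg(z-t)$ is determined by continuity for all $t$ preceding $z$ on the arc.

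Let $u,y$ be continuous on an open segment in $\Omega\setminus\Sigma$ that starts at $\omega\in\Sigma$, and fix an argument of its direction. For $z_0$ on the segment, let $B(z_0)$ be the closed disk $|z-\omega|\le|z_0-\omega|$. We say that the pair $(u,y)$ \emph{issues from} $\omega$ if the following holds for all $z_0$ near $\omega$: the functions $g$ and $h$ defined by \eqref{eq:system} are analytic beyond $z_0$ and continue along every path in $\Omega\setminus B(z_0)$. By \eqref{eq:volterra}, a solution of \eqref{eq:main} gives a pair issuing from $0$.

\begin{lemma}\label{lm:global}
Suppose $(u,y)$ issues from $\omega$.

\emph{(1)} The pair continues analytically along every path in $\Omega\setminus\Sigma$. If an arc in $\Omega\setminus\Sigma$ leaves $z_0$ along the segment and does not return to $B(z_0)$, then \eqref{eq:system} holds along this arc.

\emph{(2)} Suppose such an arc ends at a zero $\zeta\notin\{0,\omega\}$ of $p_0$ with a straight piece, on which the tangent has argument $\theta$. Then near $\zeta$ on this piece, $y(z)=Y(\zeta-z)$ with $\arg(\zeta-z)=\theta$, where $Y$ represents a class in $\Sc_\zeta$.
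\end{lemma}
\textbf{Proof.} (1) Along such an arc $\Cc$, the Volterra system \eqref{eq:system} has a unique continuous solution. We show that it is holomorphic near each point $z_1\ne z_0$ of $\Cc$. Take a small disk about $z_1$ in which $\Cc$ is nearly straight, and a point $z_2$ of $\Cc$ in this disk before $z_1$. Let $V$ be the intersection of the disk with the open sector of opening $\pi/2$ and vertex $z_2$ that is bisected by the forward tangent. Then $V$ is convex, contains $z_1$, and misses the part of $\Cc$ before $z_2$. The integrals from $z_0$ to $z_2$ are holomorphic and bounded in $V$, and continuous at $z_2$. We move them to the right-hand sides. Successive approximations along the segments $[z_2,z]$ now give a solution holomorphic in $V$. By Cauchy's theorem and uniqueness, it agrees on $\Cc\cap V$ with the continuous solution.

Now let $\psi:[0,1]\to\Omega\setminus\Sigma$ be any smooth path starting on the segment. Choose $z_0$ so that $B(z_0)$ misses the path. Take a smooth function $\phi$, equal to $1$ near the path, with compact support in $\Omega\setminus(\Sigma\cup B(z_0))$. The flow $\Phi_\tau$ of the vector field $\phi(z)\psi'(\tau)$ consists of diffeomorphisms, and $\Phi_\tau(\psi(0))=\psi(\tau)$. The curves $\Phi_\tau([z_0,\psi(0)])$ form a continuous family of arcs of the kind just treated, with endpoints $\psi(\tau)$. The monodromy theorem gives the continuation along $\psi$.

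(2) Put $z=\zeta-e^{i\theta}x$. The functions $g$ and $h$ are holomorphic at $\zeta$, and so are the integrals over the part of the arc that precedes the point $x=a$. Hence \eqref{eq:system} reads $P_\theta u\equiv0$ and $y\equiv e^{i\theta\alpha_0}J^{\alpha_0}u$, with $P$ from \eqref{eq:Pzeta}. Since $(P_\theta)^{[\alpha_0]}=(P^{[\alpha_0]})_\theta$, Lemma~\ref{lm:local} gives the claim.$\hfill\square$

\medskip

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Every solution $y$ of \eqref{eq:main} continues analytically along every path in $\Omega\setminus\Sigma$. Let $\zeta\ne0$ be a zero of $p_0$ of order $k$, and let $Y_1,\dots,Y_k$ represent a basis of $\Sc_\zeta$. These functions do not depend on $y$ or $f$.

\emph{(1)} Let $\Cc$ be an arc in $\Omega$ from $0$ to $\zeta$ which starts along the positive axis, ends with a straight piece, and otherwise avoids $\Sigma$. After continuation along $\Cc$,
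\begin{equation}\label{eq:firstsheet}
y(z)=W(z)+\sum_{d=1}^kC_dY_d(\zeta-z),
\end{equation}
where $W$ is holomorphic at $\zeta$. If $p_0(0)\ne0$, every vector $(C_1,\dots,C_k)$ occurs for some solution with polynomial $f$.

\emph{(2)} After continuation to a neighborhood of $\zeta$ along an arbitrary path in $\Omega\setminus\Sigma$,
\begin{equation}\label{eq:allsheets}
y(z)=W(z)+\sum_{n\in\Z}\sum_{d=1}^kC_{d,n}Y_d\bigl(e^{2\pi in}(\zeta-z)\bigr),
\end{equation}
where $W$ is holomorphic at $\zeta$ and only finitely many $C_{d,n}$ are nonzero.

\emph{(3)} If \eqref{eq:fuchs} holds, the $Y_d$ may be taken to be the convergent series \eqref{eq:frobenius}, with the indicial polynomial \eqref{eq:indicial}. Every branch of $y$ then has at most power growth at $\zeta$ in every sector of finite opening.

\emph{(4)} If \eqref{eq:fuchs} fails, then along every ray ending at $\zeta$, every branch of $y$ satisfies
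$$
\limsup_{z\to\zeta}|z-\zeta|^\kappa\log^+|y(z)|\le\frac1\kappa\max_{\Theta(w)=0}|w|^{1+\kappa},
$$
with $\Theta$ from \eqref{eq:edge}. If $p_0(0)\ne0$, this positive bound is attained by a branch of a solution with polynomial $f$.

In particular, if $p_0(0)\ne0$, condition \eqref{eq:fuchs} is necessary and sufficient for all branches of all solutions with polynomial right-hand sides to have at most power growth at $\zeta$.
\end{theorem}
\textbf{Proof.} The continuation and formula \eqref{eq:firstsheet} are contained in Lemma~\ref{lm:global}.

To finish (1), suppose $p_0(0)\ne0$. Let $B$ be a closed disk of small radius $a$ about $\zeta$, which meets $\Cc$ only in a radius $[z_1,\zeta]$. Let $\mathcal F$ be the space of functions continuous on $\Cc\cup B$ and holomorphic inside $B$, with the maximum norm. For $f\in\mathcal F$, the equation $p_0u+\int_0^zH(z,t)u(t)dt=f$ has a unique continuous solution on $\Cc\setminus\{\zeta\}$. On $[z_1,\zeta)$ it takes the form $P_\theta u=g$, where
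\begin{equation}\label{eq:forcing}
g(x)=\frac{x^k}{p_0(z)}\Bigl(f(z)-\int_0^{z_1}H(z,t)u(t)dt\Bigr),\qquad z=\zeta-e^{i\theta}x .
\end{equation}
The linear map $f\mapsto g$ from $\mathcal F$ to $\Ac_a$ is continuous. It is also onto. Indeed, given $g$, let $u$ equal the constant $g(a)/a^k$ between $0$ and $z_1$. Define $f$ there by the equation, and on $B$ by \eqref{eq:forcing}. The two definitions agree at $z_1$. By Theorem~\ref{th:laplace} we obtain a continuous surjection $\mathcal F\to\Sc(P_\theta)\cong\Sc_\zeta$. The compact set $\Cc\cup B$ has connected complement, so polynomials are dense in $\mathcal F$ by Mergelyan's theorem \cite[Theorem~20.5]{Rudin}. Their image is a dense subspace of a finite-dimensional space, hence all of it. For polynomial $f$, the function $y=I^{\alpha_0}u$ is a solution of \eqref{eq:main}.

(2) Shrinking $\Omega$ to a convex domain that still contains $0$, $\zeta$ and the path, we may assume that $\Sigma$ is finite. Cut $\Omega$ along disjoint parallel non-horizontal rays $\ell_\omega$ starting at the points $\omega\in\Sigma$. The remaining domain $G$ is simply connected. A \emph{direct branch} of a pair issuing from $\omega$ will mean a branch in $G$ obtained by continuation first in a small punctured disk about $\omega$, and then in $G$.

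Take a direct branch and a point $\omega'\ne\omega$ of $\Sigma$. We can reach $\omega'$ along an arc which spirals outward from $\omega$, then runs in $G$, and ends with a straight piece whose prolongation is $\ell_{\omega'}$. If $\omega'=\zeta$, Lemma~\ref{lm:global} shows that the branch has the form \eqref{eq:firstsheet} near $\zeta$.

We claim that the jump of the branch across $\ell_{\omega'}$ issues from $\omega'$. Take $z_0'\in\ell_{\omega'}$ close to $\omega'$, and let $B'$ be the disk $|z-\omega'|\le|z_0'-\omega'|$. Prolong the arc along $\ell_{\omega'}$, avoiding $\omega'$ by a small detour inside $B'$, once on the left and once on the right. Subtract the two resulting systems \eqref{eq:system} at a point $z$ beyond $z_0'$. The functions $g$, $h$ and the integrals over the part of the arc before $B'$ are holomorphic near $\omega'$, so they cancel. Between $z_0'$ and $z$ the two kernels coincide. We are left with \eqref{eq:system} for the jump, with base point $z_0'$. Its right-hand sides are integrals over curves in $B'$, and these continue along every path in $\Omega\setminus B'$. The claim follows.

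Now continue a direct branch across a cut. If the cut is $\ell_\omega$, we get another direct branch of the same pair. Otherwise we get the original branch plus or minus a direct branch of its jump. By induction on the number of crossings, every branch of $y$ in $G$ is a finite linear combination of direct branches of $y$, of their jumps, of the jumps of these, and so on. Those which do not issue from $\zeta$ have the form \eqref{eq:firstsheet} near $\zeta$, for some determination of $\arg(\zeta-z)$. Those which do are differences of two branches of such an expression. This proves \eqref{eq:allsheets}.

Claims (3) and (4) follow from (1) and (2) by Theorems~\ref{th:frobenius} and~\ref{th:irregular}.$\hfill\square$

\section{A model equation and the Fox-Wright function}\label{sec:examples}

Both features mentioned in the introduction are present in the equation
$$
(1-z)D^\alpha y-cy=f,\qquad c\ne0 .
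$$
Here $k=1$, $\kappa=1/\alpha-1$ and $P^{[\alpha]}=x+\alpha J-cJ^\alpha$.

Suppose first that $\alpha=1+\beta$ with $\beta>0$. The singular point is regular, $\chi_0(\mu)=\beta-\mu$, and \eqref{eq:recurrence} gives $R_{n\beta}(\beta)=(-c/\beta)^n/n!$. For irrational $\beta$, the non-integer powers in the asymptotic expansion of $Y_{\beta,1}$ are therefore
$$
\sum_{n=1}^\infty\frac{(-c/\beta)^{n-1}}{(n-1)!}\Gamma(-n\beta)x^{n\beta}.
$$
If $\mathrm{dist}(n\beta,\Z)<e^{-n^2}$ for infinitely many $n$, the terms of this series are unbounded for every $x\ne0$. Such $\beta$ form a dense $G_\delta$ set. For them no convergent expansion \eqref{eq:plain} exists, so the correction in \eqref{eq:frobenius} cannot be dropped.

Suppose next that $\alpha<1$. The singular point is irregular and $\Theta(w)=w-c$. By Theorem~\ref{th:irregular}, growth of order $\kappa$ occurs as $z\to1-$ exactly when $|\arg c|<\pi\alpha/2$, and then $\beta_0(Y)=\Re c^{1/\alpha}$. Arguing as in the last step of the proof of Theorem~\ref{th:laplace}, one checks that $\Sc_1$ is spanned by
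$$
Y(x)=\int_1^\infty\exp\Bigl(-x\xi+\frac{c\,\xi^{1-\alpha}}{1-\alpha}\Bigr)\frac{d\xi}{\xi^\alpha}.
$$
For $c<0$, rotating the path of integration shows that $Y$ is bounded near $0$ in closed subsectors of $|\arg x|<\pi/2+\pi/(2-2\alpha)$. This sector covers arbitrarily many sheets as $\alpha\to1$. Thus the criterion in Theorem~\ref{th:main} has to involve all branches.

Sections~\ref{sec:local}--\ref{sec:irregular} allow more general kernels than those coming from \eqref{eq:main}, and this is how they apply to \eqref{eq:FW}.

\begin{corollary}\label{cr:FW}
Suppose $A_j>0$, $a_j,b_j\in\C$ and $\sum a_j=\sum b_j$. Let $f_n$ be a sequence such that, for all large $n$,
$$
f_n\ne0,\qquad\frac{f_{n+1}}{f_n}=\prod_{j=1}^p\frac{\Gamma(A_jn+a_j)}{\Gamma(A_jn+b_j)} .
$$
Put
$$
\rho=\prod_jA_j^{b_j-a_j},\qquad\mu=-1-\sum_j\frac{(a_j-b_j)(a_j+b_j-1)}{2A_j},\qquad\nu=\lim_{n\to\infty}n^{\mu+1}\rho^nf_n .
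$$
Then there are functions $R$ and $W$, holomorphic at $z=1$, such that
$$
\sum_{n=0}^\infty f_n(\rho z)^n=\begin{cases}(1-z)^\mu R(z)+W(z),\quad R(1)=\nu\Gamma(-\mu),&\mu\notin\Z,\\[2pt]
(1-z)^{\max(\mu,0)}R(z)\log(1-z)+(1-z)^{\min(\mu,0)}W(z),&\mu\in\Z .\end{cases}
$$
\end{corollary}
\textbf{Proof.} Put $g_n=\rho^nf_n$. Integrating Gauss's formula for the digamma function, we find for large $n$
$$
\frac{g_{n+1}}{g_n}=\exp\int_0^\infty e^{-ns}v(s)ds,\qquad
v(s)=\frac1s\sum_j\Bigl(\frac{e^{-a_js/A_j}-e^{-b_js/A_j}}{1-e^{-s/A_j}}+a_j-b_j\Bigr).
$$
The function $v$ is holomorphic in the convex domain $\mathrm{dist}(s,[0,\infty))<\min A_j$, satisfies $|v(s)|\le Ce^{C|s|}$ there, and $v(0)=-\mu-1$. In particular $g_{n+1}/g_n=1-(\mu+1)/n+O(n^{-2})$, so $\nu$ exists. The convolution powers of $v$ satisfy $|v^{*n}(s)|\le C^n|s|^{n-1}e^{C|s|}/(n-1)!$. Hence $w=\sum_{n\ge1}v^{*n}/n!$ has the same three properties as $v$, and $g_{n+1}/g_n=1+\int_0^\infty e^{-ns}w(s)ds$. For large $N$, the function $u(x)=\sum_{n\ge N}g_ne^{-nx}$ therefore satisfies
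$$
(e^x-1)u(x)-\int_x^\infty w(t-x)u(t)dt=g_Ne^{-(N-1)x},\qquad x>0.
$$
The integral from $a$ to $\infty$ is holomorphic at $0$. After multiplication by $x/(e^x-1)$ we obtain $Pu\equiv0$, where $k=1$, all $\delta$ are integers and $c_{0,1}=w(0)$. So $M=\Z_{\ge0}$, and the only root of $\chi_0$ is $\mu$. By Theorem~\ref{th:frobenius}, $u\equiv C_0Y_{\mu,1}$ for a constant $C_0$. For a large integer $d$ we have $\sum n^dg_ne^{-nx}\sim\nu\Gamma(d-\mu)x^{\mu-d}$ as $x\to0+$, so $C_0=\nu$. It remains to put $x=-\log z$ in \eqref{eq:frobenius} and separate the integer powers as in Corollary~\ref{cr:plain}.$\hfill\square$

\medskip

\textbf{Remark.} The coefficients of \eqref{eq:FW} with $\sum A_j=\sum B_j+1$ satisfy the hypotheses of the corollary, and the resulting $\mu$ is the one in \eqref{eq:KP}. So \eqref{eq:KP} holds for all positive scaling factors, which answers Open problem~1 of \cite{KP}. The corollary says nothing about the radius of convergence conjectured there. It also covers series of Kilbas-Saigo type, whose $n$-th coefficient is a product of $n$ gamma quotients.

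\section{Conjectures and open problems}\label{sec:open}

Theorem~\ref{th:irregular} uses one side of the Newton polygon of the points $(k_j,\alpha_0-\alpha_j)$, the side that gives the highest order $\kappa$. It does not distinguish between solutions of smaller order. The other sides define smaller numbers $\kappa'$ and their own polynomials \eqref{eq:edge}.

\begin{conjecture}
For all $\theta$ outside a discrete set, each element of $\Sc_\zeta$ either has at most power growth along $\arg x=\theta$, or has exact order $\kappa'>0$ for one of the sides. In the second case its rate is the real part of a zero of the function \eqref{eq:char} formed for that side.
\end{conjecture}

The proof of Theorem~\ref{th:main} reduces the monodromy of \eqref{eq:main} to the constants $C_d$ of the direct branches. For the Fox-Wright function the leading constant is explicit. In general we cannot compute these constants.

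\begin{open}
For equations \eqref{eq:main} with polynomial coefficients satisfying \eqref{eq:fuchs} at all zeros of $p_0$, determine which systems of connection constants occur, and whether they determine the equation.
\end{open}

\end{document}
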